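# Lower large deviations for geometric functionals from the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel and Tóbiás proved one upper bound and two lower bounds for the lower tails of geometric functionals of a Poisson process. Their proofs combine the process-level large deviation principle with truncations and couplings. We give short direct proofs of all three bounds, using no large deviation theorem. For the lower bounds, we fill large cubes with independent samples of the target process and apply the weak law of large numbers. Two of the original hypotheses turn out to be unnecessary. We also clarify how null sets must be treated in the third theorem.

## 1. Results

### 1.1 Setting and statements

Let $X$ be a Poisson process of intensity 1 on $\mathbb R^d$, with law $\mathbb P$ on the space $\mathbf N$ of locally finite sets. Let $\mathbb P_\varepsilon$ be the Poisson law of intensity $\varepsilon$. We write $Q_n=[-n/2,n/2]^d$, $B_r(x)$ for the closed ball, $\varphi(\Lambda)=\#(\varphi\cap\Lambda)$ and $\mu[g]=\int g\,d\mu$.

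A *score* is a measurable function $\xi(x,\varphi)=\xi(\varphi-x)\in[0,\infty]$, defined for $x\in\varphi\in\mathbf N$. It need not be bounded. It is *$r$-dependent* if $\xi(x,\varphi)=\xi(x,\varphi\cap B_r(x))$, and *increasing* if $\xi(x,\varphi)\le\xi(x,\psi)$ whenever $\varphi\subset\psi$. Put
$$S_\Lambda(\varphi)=\sum_{x\in\varphi\cap\Lambda}\xi(x,\varphi),\qquad H_n=n^{-d}S_{Q_n}.$$

Let $D(\mu|\nu)$ be relative entropy, and let $D_\Lambda(\mu)$ be the relative entropy of $\mu$ with respect to $\mathbb P$ after both are restricted to $\Lambda$. A stationary law $\mathbb Q$ has specific entropy $h(\mathbb Q)=\lim_L L^{-d}D_{Q_L}(\mathbb Q)$. Its Palm measure $\mathbb Q^o$ is normalized as in [GZ], so that $\mathbb Q[S_\Lambda]=|\Lambda|\,\mathbb Q^o[\xi]$.

Fix $a>0$. The bounds in question, with infima over stationary laws, are
$$\limsup_{n\to\infty}n^{-d}\log\mathbb P(H_n\le a)\le-\inf\{h(\mathbb Q):\mathbb Q^o[\xi]\le a\},\tag{UB}$$
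$$\liminf_{n\to\infty}n^{-d}\log\mathbb P(H_n<a)\ge-\inf\{h(\mathbb Q):\mathbb Q^o[\xi]<a\}.\tag{LB}$$
Theorems A, B and C below correspond to Theorems 1.1, 1.2 and 1.3 of [HJT]. Numbering and wording refer to the arXiv version.

**Theorem A.** *If $\xi$ is the pointwise increasing limit of $r$-dependent scores $\xi^r$, then (UB) holds.*

**Theorem B.** *If $\xi$ is increasing and $r$-dependent for some $r>0$, then (LB) holds.*

For the third theorem, let $R(x,\varphi)=R(\varphi-x)\in[0,\infty]$ be a measurable radius such that, for every $s\ge 0$, whether $R(x,\varphi)\le s$ is determined by $\varphi\cap B_s(x)$. Fix $k\ge1$. Two of the hypotheses are properties of a configuration $\varphi$.

- **(S) Stabilization.** For all $x\in\varphi$ with $R(x,\varphi)<\infty$, we have $\xi(x,\varphi)=\xi(x,\varphi\cap B_{R(x,\varphi)}(x))$.
- **(W) Weak decrease.** For each $y\in\varphi$, at most $k$ points $x\in\varphi\setminus\{y\}$ have $\xi(x,\varphi)>\xi(x,\varphi\setminus\{y\})$.

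The other two concern only the Poisson process.

- **(B) $R$-boundedness.** For every $\delta>0$ and all large $M$, almost surely every $x\in X$ with $R(x,X)\le M$ has $\xi(x,X)\le\delta M^d$.
- **(R) Regularity.** There is a constant $K$ such that, for every $\delta>0$, all large $M$ and all $m\ge m_0(\delta,M)$, the set
$$G_m(\varphi)=\big\{\eta:\ \eta(Q_m)\le K(m/M)^d,\ \ R(x,\varphi\cup\eta)\le M\text{ for all }x\in(\varphi\cup\eta)\cap Q_m\big\}$$
satisfies $\mathbb P_{M^{-d}}(G_m(\varphi))\ge e^{-\delta m^d}$ for $\mathbb P$-almost every $\varphi$.

In [HJT], conditions (S) and (W) are printed as Poisson-almost sure statements, in a form equivalent to ours by the Mecke formula. However, (LB) evaluates $\xi$ under laws singular to $\mathbb P$, and it is false if $\xi$ may be arbitrary on a Poisson-null set (Section 6).

In fact, [HJT] checks and uses these conditions configuration by configuration. In their examples, (S) is a deterministic geometric fact, and (W) is verified for all configurations with distinct interpoint distances. Their proof applies (W) to the finite configurations $\varphi\cap Q_M$, and compares $\xi(\varphi\cap Q_M)$ with $\xi(\varphi)$ under $\mathbb Q^o$.

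We treat both readings. Say that a property holds *generically* if it holds almost surely under every law that is locally absolutely continuous with respect to $\mathbb P$. Any property of all configurations with distinct interpoint distances holds generically.

**Theorem C.** *Assume (B) and (R).*

*(a) If (S) and (W) hold generically, then (LB) holds.*

*(b) If (S) and (W) hold only $\mathbb P$-almost surely, then (LB) holds with the infimum restricted to those $\mathbb Q$ under which, almost surely, (S) holds and all radii are finite.*

Part (a) is the theorem as it is used in [HJT]. Part (b) applies under their printed hypotheses verbatim. It says that (LB) then holds once $\xi$ is set to $\infty$ on the Poisson-null set where it fails to stabilize. Almost surely, this does not change $H_n(X)$.

### 1.2 Previous proofs and what is new

The proofs in [HJT] rest on the process-level large deviation principle of Georgii and Zessin [GZ], applied to bounded local truncations of $\xi$. For the lower bounds, the truncation is then removed by thinning and sprinkling couplings. For Theorem B this also requires a superexponential estimate on the number of points in dense regions.

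Hirsch and Willhalm [HW] refined these couplings to treat other regimes and faster-growing scores. Hirsch and Petráková [HP] adapted them to canonical Gibbs measures. We do not address those extensions. I know of no earlier proof of the three theorems that avoids this route.

The contributions of this note are as follows.

1. **Simpler proofs.** We use only textbook properties of relative entropy, weak compactness in $L^1$ and the weak law of large numbers. There is no process-level principle, thinning coupling or superexponential estimate, and the lower bounds never truncate the score. Errors are estimated *in mean* under the target law, instead of on the exponential scale under $\mathbb P$.
2. **Fewer hypotheses.** Theorem B drops the assumption that $\xi$ is bounded on configurations of bounded cardinality. Theorem C drops the assumption that $R$ is decreasing, and allows $m_0$ to depend on $M$.
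3. **Null sets.** Theorem C and Section 6 make their role precise.

The ingredients are classical. Studying a rare event through the entropy of the conditioned law goes back at least to Csiszár [C]; see [KS] for lower tails in random graphs. Change of measure, averaging over translations, independent blocks and empty corridors are standard in the theory of Gibbs measures [FO, GZ, G]. In Theorem C, the idea of adding sparse points and charging $O(\delta M^d)$ for each comes from [HJT]. The simplification comes from applying the classical devices directly to $H_n$.

## 2. Relative entropy

We write $D(Z|\nu)$ for the relative entropy of the law of $Z$. All processes below almost surely avoid any given Lebesgue-null set, so we ignore boundaries of cubes.

By definition, $D(\nu(\cdot\,|A)\,|\,\nu)=-\log\nu(A)$. We also use two textbook identities [DE]. The first is the *chain rule*
$$D\big((Z,Y)\,|\,\nu\otimes\nu'\big)=D(Z|\nu)+\mathbb E\,D\big(\mathrm{Law}(Y\mid Z)\,|\,\nu'\big).$$
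In particular, entropy is additive over independent components. The second is the *variational formula*
$$D(\mu|\nu)=\sup\big\{\mu[g]-\log\nu[e^g]:\ g\text{ bounded and measurable}\big\}.$$
It shows that $D(\cdot|\nu)$ is convex and lower semicontinuous under setwise convergence, and that applying the same measurable map to both laws cannot increase $D$. It has three further consequences.

**(E1)** *For disjoint sets $\Lambda_i$, we have $\sum_iD_{\Lambda_i}(\mu)\le D_{\bigcup_i\Lambda_i}(\mu)$.*

Take finite sums $g=\sum_i g_i(\varphi\cap\Lambda_i)$ and use independence under $\mathbb P$. In particular, $D_{Q_L}(\mathbb Q)\le L^dh(\mathbb Q)$ for stationary $\mathbb Q$. Testing with $g=\min(\varphi(Q_1),t)$ and letting $t\to\infty$ then shows that $\mathbb Q$ has intensity at most $h(\mathbb Q)+e-1$.

**(E2)** *For every event $A$, we have $\mu(A)\log(1/\nu(A))\le D(\mu|\nu)+\log2$.*

Take $g=\mathbf 1_A\log(1/\nu(A))$, for which $\nu[e^g]\le 2$. The case $\nu(A)=0$ is trivial.

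**(E3)** *If $D(\mu_n|\nu)$ is bounded, then a subsequence of $(\mu_n)$ converges setwise to a probability measure.*

By (E2), the densities are uniformly integrable. By the Dunford–Pettis theorem, a subsequence of them converges weakly in $L^1(\nu)$.

## 3. Proof of Theorem A

Let $c=\liminf_n\big(-n^{-d}\log\mathbb P(H_n\le a)\big)$. Then $c\le1$, since $Q_n$ is empty with probability $e^{-n^d}$. Work along a sequence of $n$ realizing this lower limit. We must find a stationary $\mathbb Q$ with $h(\mathbb Q)\le c$ and $\mathbb Q^o[\xi]\le a$.

Let $\mu_n=\mathbb P(\cdot\mid H_n\le a)$. Let $\nu_n$ be the law of $\Phi-U$, where $\Phi\sim\mu_n$ and $U$ is independent and uniform on $Q_{n-1}$. By convexity and (E1), for every $L$,
$$D_{Q_L}(\nu_n)\le\frac1{(n-1)^d}\int_{Q_L}\sum_{z\in L\mathbb Z^d}D_{u+z+Q_L}(\mu_n)\,du\le\frac{L^dD(\mu_n|\mathbb P)}{(n-1)^d}\longrightarrow cL^d.\tag{1}$$
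Since $\int_{Q_{n-1}}S_{u+Q_1}\,du\le S_{Q_n}$, we also have
$$\nu_n[S_{Q_1}]\le a\,n^d/(n-1)^d.\tag{2}$$

By (1), (E3) and a diagonal argument, along a subsequence the restrictions of $\nu_n$ to each $Q_L$, $L\in\mathbb N$, converge setwise. The limits are consistent, so by Kolmogorov's extension theorem they define a law $\mathbb Q$ on $\mathbf N$. This law is stationary, because for fixed $v$ the total variation distance between $U$ and $U+v$ tends to 0. Lower semicontinuity and (1) give $h(\mathbb Q)\le c$.

Finally, the bounded local functions $g_r(\varphi)=\min\big(r,\sum_{x\in\varphi\cap Q_1}\xi^r(x,\varphi)\big)$ increase to $S_{Q_1}$. By (2), $\mathbb Q[g_r]=\lim_n\nu_n[g_r]\le a$. Monotone convergence gives $\mathbb Q^o[\xi]\le a$. ∎

## 4. Independent blocks and the proof of Theorem B

For both lower bounds, fix a stationary $\mathbb Q$ with $h:=h(\mathbb Q)<\infty$ and $b:=\mathbb Q^o[\xi]<a$. Let $\lambda<\infty$ be its intensity. We must show that $\liminf n^{-d}\log\mathbb P(H_n<a)\ge-h$.

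By (E2), it suffices to construct, for each $\gamma>0$, point processes $X'=X'_n$ such that
$$\Pr(H_n(X')<a)\to1\qquad\text{and}\qquad\limsup_n n^{-d}D(X'|\mathbb P)\le h+\gamma.\tag{3}$$

Take a width $\rho>0$ and a side length $L>2\rho$, both independent of $n$. Let $m$ be the least multiple of $L$ with $m\ge n+L$, so that $m/n\to1$. Divide $Q_m$ into $(m/L)^d$ cubes $\Lambda_i$ of side $L$. The *collar* $C_i$ is the part of $\Lambda_i$ within distance $\rho$ of its boundary. Thus $|C_i|\le2d\rho L^{d-1}$.

Let the $Z_i$ be independent samples of $\mathbb Q$ on all of $\mathbb R^d$, independent of $X$, and put
$$Z=(X\setminus Q_m)\cup\bigcup_i(Z_i\cap\Lambda_i).$$
The variables $S_{\Lambda_i}(Z_i)$ are i.i.d. with mean $bL^d$, and their law does not depend on $n$. Additivity of entropy, (E1) and the weak law of large numbers give
$$D(Z|\mathbb P)\le hm^d,\qquad n^{-d}\sum_iS_{\Lambda_i}(Z_i)\to b\quad\text{in probability}.\tag{4}$$

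**Proof of Theorem B.** Take $\rho=r$ and empty the collars: $X'=Z\setminus\bigcup_iC_i$. If $x\in X'\cap\Lambda_i$, then $X'\cap B_r(x)\subset Z_i$, so $\xi(x,X')\le\xi(x,Z_i)$. Hence
$$H_n(X')\le n^{-d}\sum_iS_{\Lambda_i}(Z_i)\to b<a\quad\text{in probability}.$$
The empty configuration on $C_i$ has relative entropy $|C_i|$, and the rest of $\Lambda_i$ contributes at most $hL^d$. Therefore $D(X'|\mathbb P)\le(h+2dr/L)\,m^d$. For large $L$ this gives (3). ∎

## 5. Proof of Theorem C

We now add points to $Z$ instead of deleting them. We use one immediate consequence of the definitions.

**(L)** *If $\varphi$ and $\psi$ agree on $B_s(x)$ and $R(x,\varphi)\le s<\infty$, then $R(x,\psi)=R(x,\varphi)$. If both configurations satisfy (S), then also $\xi(x,\psi)=\xi(x,\varphi)$.*

### Part (a)

Choose the parameters in the following order.

- Take $0<\delta\le\gamma/2$ with $b+\delta\big((k+1)K+1\big)<a$.
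- Take $M\ge1$ so large that (B) and (R) apply and that $\varepsilon:=M^{-d}$ satisfies $\varepsilon(\lambda+K)\le\delta$.
- Take $\rho=M$, and $L>2M$ with $2d\lambda M/L\le\varepsilon$. Then $\mathbb E\,Z_i(C_i)\le\varepsilon L^d$.

By (4), the law of $Z$ is absolutely continuous with respect to $\mathbb P$, so (R) applies to $Z$ for large $n$. Given $X$ and all the $Z_i$, sample $Y$ from $\mathbb P_\varepsilon(\cdot\mid G_m(Z))$. Put
$$X'=Z\cup(Y\cap Q_m),\qquad Y_i=Y\cap\Lambda_i.$$

**Entropy.** By the chain rule, (4) and (R),
$$D\big((Z,Y)\,|\,\mathbb P\otimes\mathbb P_\varepsilon\big)\le(h+\delta)m^d.$$
The map $(\varphi,\eta)\mapsto\varphi\cup(\eta\cap Q_m)$ sends $\mathbb P\otimes\mathbb P_\varepsilon$ to the Poisson law $\mathbb P'$ with intensity $1+\varepsilon$ on $Q_m$ and 1 elsewhere. Its density is
$$\frac{d\mathbb P'}{d\mathbb P}(\varphi)=e^{-\varepsilon m^d}(1+\varepsilon)^{\varphi(Q_m)}\le e^{\varepsilon\varphi(Q_m)}.$$
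Since $\mathbb E\,X'(Q_m)\le(\lambda+K)m^d$, it follows that
$$D(X'|\mathbb P)\le D(X'|\mathbb P')+\varepsilon\,\mathbb E\,X'(Q_m)\le(h+2\delta)m^d.\tag{5}$$

**Null sets.** By (5), every $\mathbb P$-almost sure property holds almost surely for $X'$.

Generic properties also hold almost surely for all the configurations $Z_i\cup Y'$ with $Y'\subset Y_i$. Indeed, $(Z_i,Y)$ is locally absolutely continuous with respect to $\mathbb P\otimes\mathbb P_\varepsilon$. So if $Y'$ is a uniformly random subset of the finite set $Y_i$, then $Z_i\cup Y'$ is locally absolutely continuous with respect to the Poisson law of intensity $1+\frac\varepsilon2\mathbf 1_{\Lambda_i}$. That law is equivalent to $\mathbb P$, and every subset is chosen with positive probability.

**Scores.** Let $x\in X'\cap Q_n$. The configurations $X'$ and $Z\cup Y$ agree on $B_M(x)\subset Q_m$, and $Y\in G_m(Z)$. Hence (L) and (B) give
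$$R(x,X')\le M,\qquad\xi(x,X')\le\delta M^d.\tag{6}$$
If moreover $x\in Z_i\cap(\Lambda_i\setminus C_i)$, then $X'$ and $Z_i\cup Y_i$ agree on $B_M(x)$, so (L) gives
$$\xi(x,X')=\xi(x,Z_i\cup Y_i).$$
Add the points of $Y_i$ to $Z_i$ one at a time. By (W), the right side is at most $\xi(x,Z_i)$, except for at most $k\,Y(\Lambda_i)$ points $x$.

Use (6) for these exceptions, for the points of $Y$, and for the points in collars. Since $Y(Q_m)\le K(m/M)^d$, we obtain
$$S_{Q_n}(X')\le\sum_iS_{\Lambda_i}(Z_i)+\delta M^d\Big((k+1)K(m/M)^d+\sum_iZ_i(C_i)\Big).\tag{7}$$
By the weak law of large numbers, the right side divided by $n^d$ converges in probability to a constant that is at most $b+\delta\big((k+1)K+1\big)<a$. Together with (5), this gives (3). ∎

### Part (b)

Now assume that, under $\mathbb Q$, almost surely (S) holds and all radii are finite. Choose $\delta$ and $M$ as before.

Call $x\in Z_i\cap\Lambda_i$ *exposed* if $B_{R(x,Z_i)}(x)\not\subset\Lambda_i$, and let $N_i$ be the number of exposed points. The $N_i$ are i.i.d., and for every $s>0$,
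$$L^{-d}\,\mathbb EN_i\le\mathbb Q^o(R>s)+2d\lambda s/L.$$
Choose $s$, and then $L>2M$, so that this is at most $\varepsilon$. Construct $X'$ as before. The proofs of (5) and (6) are unchanged.

By (L), every unexposed $x\in Z_i\cap\Lambda_i$ satisfies $\xi(x,Z)=\xi(x,Z_i)$. Now add the points of $Y\cap Q_m$ to $Z$ one at a time. The pair $(Z,Y)$ is absolutely continuous with respect to $\mathbb P\otimes\mathbb P_\varepsilon$ on the whole space. The random-subset argument above therefore shows that every intermediate configuration almost surely satisfies (W).

Thus $\xi(x,X')\le\xi(x,Z)$ for all but at most $k\,Y(Q_m)$ points $x\in Z$. This proves (7) with $N_i$ in place of $Z_i(C_i)$, and (3) follows as before. ∎

## 6. Why the null sets matter

This section is not used in the proofs. It shows that in Theorem C(a), neither (S) nor (W) can be assumed only $\mathbb P$-almost surely. It also shows that neither restriction on $\mathbb Q$ in Theorem C(b) can be dropped.

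In both examples below, $\xi$ takes values in $\{0,1\}$ and $R$ is decreasing. Moreover, $\mathbb P$-almost surely all radii are finite, all scores equal 1, and (S) and (W) hold. Hence (B) holds, and $H_n(X)=X(Q_n)/n^d$. For $a=0.01$, the Poisson Chernoff bound gives
$$\limsup_n n^{-d}\log\mathbb P(H_n<a)\le-(1-a+a\log a)<-0.9.$$
So (LB) fails as soon as some $\mathbb Q$ has $\mathbb Q^o[\xi]=0$ and $h(\mathbb Q)<0.9$.

**Example 1: (W) holds everywhere and $R$ is finite.** Let $R\equiv1$. Let $\xi(\varphi)=0$ if $\varphi(Q_s)/s^d\to2$ as $s\to\infty$, and $\xi(\varphi)=1$ otherwise. Condition (R) holds with $K=2$ by Markov's inequality. The law $\mathbb Q=\mathbb P_2$ has $\mathbb Q^o[\xi]=0$ and $h(\mathbb Q)=2\log2-1<0.9$.

**Example 2: (S) holds everywhere.** Let $d=1$, and put
$$R(\varphi)=\inf\big\{|y|:\ y\in\varphi\cap(\mathbb Z+[\tfrac13,\tfrac23])\big\},\qquad\xi=\mathbf 1\{R<\infty\}.$$

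To check (R), call an interval *full* if $\eta$ has exactly one point there in each of the six classes $\mathbb Z+[j/6,(j+1)/6)$, $0\le j\le5$. For $M\ge4$, an interval of length $M$ or $M/2$ is full with $\mathbb P_{1/M}$-probability at least an absolute constant $p>0$. Every translate of $\mathbb Z+[\frac13,\frac23]$ contains one of the six classes.

- If $m\ge M/2$, cover $Q_m$ by at most $2m/M$ nonoverlapping intervals of length $M$, and require all of them to be full. This has probability at least $p^{2m/M}$.
- If $m<M/2$, require that $\eta(Q_m)=0$ and that an adjacent interval of length $M/2$ be full. This has probability at least $pe^{-1/2}$.

In both cases all radii in $Q_m$ are at most $M$. Thus (R) holds with $K=12$, even with $m_0$ independent of $M$, as [HJT] requires.

Let $\mathbb Q$ be the law of $X\cap(U+\mathbb Z+[0,\frac14])$, with $U$ independent and uniform on $[0,1]$. This law is stationary. All differences between its points lie in $\mathbb Z+[-\frac14,\frac14]$, so $\mathbb Q^o[\xi]=0$. Given $U$, it is the Poisson process with three quarters of the line emptied, so convexity gives $h(\mathbb Q)\le3/4<0.9$.
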